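\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\mEt}{\slashed{E}_T}
\newcommand{\A}{{\cal M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Detecting an invisibly-decaying Higgs boson\\[1mm]
without knowing the $ZZ$ background}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Searches for an invisible Higgs boson in the $l^+l^-+\mEt$ channel depend on
an estimate of the irreducible $ZZ$ background. We show that at leading order
this background can be cancelled without being estimated. Write the two lepton
transverse momenta as complex numbers $l_1,l_2$. Then the mean of
$\re[l_1l_2/(l_1+l_2)^2]$ is exactly $3/20$ for $q\bar q\to ZZ$ and exactly
$1/5$ for $q\bar q\to ZH$, for any collider energy, parton distributions, boson
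masses and dilepton momentum. The first number follows from a zero of the $ZZ$
amplitude. The cancellation extends to arbitrary lepton acceptance and is not
disturbed by jet-veto logarithms. We obtain its one-loop QCD correction in
closed form at large transverse momentum $q_T$. We also prove, for an ideal
detector and $q_T\ge m_Z$, that the resulting search is more sensitive than
every charge-blind decay-angle classifier whose background is taken from
four-lepton data. For $q_T\ge200$ GeV it needs less luminosity by a factor of at
least 1.49, and by a factor of at least 2.6 relative to counting with the same
control sample. No data are analyzed and no new experimental limit is claimed.
\end{abstract}

\section{Introduction}

The Higgs boson is a very narrow state, and even a weak coupling to light
neutral particles would give it an appreciable invisible branching fraction.
One of the cleanest places to look for this is $ZH$ production with
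$Z\to l^+l^-$~\cite{early}. Martin and Wells~\cite{mw} studied this channel at
the Tevatron. They found that 30 fb$^{-1}$ would give a $3\sigma$ excess for a
fully invisible Higgs boson of mass 125 GeV. Their figure of merit was
$S/\sqrt B$, which treats the background as known, and they stressed that the
$ZZ$ and $WW$ rates would be hard to predict accurately.

The experimental situation has changed a great deal since then. CDF excluded a
fully invisible Higgs boson below 120 GeV~\cite{cdf}. At the LHC the dilepton
channel gives $B(H\to{\rm inv})<0.19$ at 95\% confidence~\cite{atlasZH}.
Combinations led by vector boson fusion give 0.107 (ATLAS) and 0.15
(CMS)~\cite{comb}. However, the difficulty noted in ref.~\cite{mw} has not gone
away. Background modelling, above all of $ZZ\to l^+l^-\nu\bar\nu$, is the
largest systematic uncertainty in ref.~\cite{atlasZH}.

In this letter we give a way around it. Let $l_j=p_x+ip_y$ be the transverse
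momentum of lepton $j$, and assign to each event the weight
\begin{equation}
w=20\,\re\frac{l_1l_2}{(l_1+l_2)^2}-3 .
\label{w}
\end{equation}
Our main result is that at leading order, averaging over decay angles at any
fixed dilepton four-momentum,
\begin{equation}
\av{w}_{ZZ}=0,\qquad \av{w}_{ZH}=1 .
\label{main}
\end{equation}
The sum of the weights is therefore an unbiased estimate of the number of signal
events, whatever the rate and spectrum of $q\bar q\to ZZ$ may be. To our
knowledge the first of these relations has not been noticed before.

\section{Motivation}

It is useful to recall how the $ZZ$ background is handled at present, since
these are the methods with which Eq.~(\ref{main}) should be compared.

\bigskip\noindent{\it Four-lepton events}\medskip

The process $ZZ\to4l$ has the same production dynamics as the background, and
its use as a control sample was already suggested in ref.~\cite{mw}. It needs no
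cross-section calculation, but it is rarer than the background by a factor
\begin{equation}
R=\frac{2B(Z\to\nu\bar\nu)}{B(Z\to e^+e^-,\mu^+\mu^-)}\simeq5.94 .
\end{equation}
Lepton efficiencies raise this to about 10~\cite{zgamma}. For this reason
ref.~\cite{atlasZH} lets the $ZZ$ normalization vary only within the
uncertainties of the simulation.

\bigskip\noindent{\it Substitute processes}\medskip

One may instead measure $Z\gamma$ production and multiply by a calculated ratio.
With NNLO QCD and NLO electroweak corrections this ratio is known to 3--4\% for
an inclusive selection. Search cuts that restrict jet activity raise the
uncertainty to as much as 10\% below 300 GeV~\cite{zgamma}.

\bigskip\noindent{\it Polarization of the $Z$ boson}\medskip

The work closest to ours is that of Yang and Li~\cite{yangli} and of
Gon\c{c}alves and Nakamura~\cite{gn}, who used the lepton decay angles to
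separate signal from background. Ref.~\cite{gn} found that the expected limit
with 300 fb$^{-1}$ improves from 0.21 to 0.17, and that it becomes less
sensitive to the background normalization. The signal polarization is known
analytically~\cite{gnbb}, and the second relation in Eq.~(\ref{main}) is a
consequence of that result. The $ZZ$ polarization, however, was computed
numerically from parton distributions, so the background was still a template
supplied by simulation. We will see that one combination of its components needs
no such input.

\section{A sum rule for the lepton momenta}

Consider massless quarks annihilating into a lepton pair of momentum $q$ and an
invisible system of momentum $k$, so that $p_1+p_2=q+k$. We write $q^2=Q^2$,
$k^2=M^2$, $s=(p_1+p_2)^2$, $t=(p_1-q)^2$ and $u=(p_1-k)^2$. Then
$tu-Q^2M^2=sq_T^2$. It is convenient to define
\begin{equation}
m_T^2=Q^2+q_T^2,\quad c=\frac{Q}{m_T},\quad \xi=\frac{Q^2}{q_T^2},\quad
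\kappa=\frac{1-c^2}{1+c^2}=\frac{1}{1+2\xi}.
\end{equation}
Let $e_x$ and $e_y$ be laboratory unit vectors transverse to the beam, with
$e_x$ along $\vec q_T$. After a longitudinal boost to $q=(m_T,q_T,0,0)$, the
Collins--Soper axes~\cite{cs} are
\begin{equation}
\epsilon_x=\frac{(q_T,m_T,0,0)}{Q}=c\,e_x+\frac{q_T}{Qm_T}\,q,\qquad
\epsilon_y=e_y,\qquad \epsilon_z=(0,0,0,1).
\label{axes}
\end{equation}
Let $\A(\epsilon)$ be the production amplitude for a visible boson of
polarization $\epsilon$. We set
$W_{ij}=\re\sum\A(\epsilon_i)\A(\epsilon_j)^*$ and $\rho=W/\tr W$, where the
sum is over everything unobserved.

We never distinguish the lepton charges. The lepton direction $n$ in the pair
rest frame is then distributed as
\begin{equation}
f(n)=\frac{3}{8\pi}\,(1-\rho_{ij}n_in_j).
\label{decay}
\end{equation}
Integration over the sphere gives
\begin{equation}
\av{n_i^2}=\frac{2-\rho_{ii}}5,\qquad
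\av{n_i^4}=\frac{9-6\rho_{ii}}{35},\qquad
\av{n_x^2n_y^2}=\frac{2+\rho_{zz}}{35}.
\label{moments}
\end{equation}
The lepton momenta are $(q\pm Qn_i\epsilon_i)/2$, so that
$l_{1,2}=[q_T\pm(m_Tn_x+iQn_y)]/2$. Therefore
\begin{equation}
w=2-5\left[(1+\xi)n_x^2-\xi n_y^2\right],\qquad
\av w=(1+\xi)\rho_{xx}-\xi\rho_{yy}.
\label{wrho}
\end{equation}

\bigskip\noindent{\it The amplitude zero}\medskip

Fix the quark helicity. With a suitable choice of spinor phases, the
annihilation current is
\begin{equation}
J^\mu=\bar v_2\gamma^\mu u_1=\sqrt s\,(e_x\pm ie_y)^\mu .
\end{equation}
In the notation of the helicity method~\cite{xzc}, $J^\mu=\langle2|\gamma^\mu|1]$
for one of the two helicities, and the Fierz identity reads
$\slashed J=2(|1]\langle2|+|2\rangle[1|)$. The other helicity is its parity
image. In both cases
\begin{equation}
\slashed Ju_1=0,\qquad \bar v_2\slashed J=0 .
\label{fierz}
\end{equation}

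The background consists of the two diagrams in which both vector bosons are
attached to the quark line. If $\eta$ is the polarization of the invisible
boson, then up to a constant
\begin{equation}
\A(\epsilon)=\bar v_2\left[
\slashed\eta\,\frac{\slashed p_1-\slashed q}{t}\,\slashed\epsilon+
\slashed\epsilon\,\frac{\slashed p_1-\slashed k}{u}\,\slashed\eta\right]u_1 .
\label{tree}
\end{equation}
In each term $\slashed\epsilon$ stands next to an external spinor. Hence
\begin{equation}
\A(J)=0
\label{zero}
\end{equation}
for every $\eta$ and at every point in phase space. This says that
$\A(e_x)=\mp i\A(e_y)$. The Ward identity $\A(q)=0$ and Eq.~(\ref{axes}) then
give $\A(\epsilon_x)=\mp ic\,\A(\epsilon_y)$, and so
\begin{equation}
\rho_{xx}=c^2\rho_{yy}\qquad(ZZ).
\label{zz}
\end{equation}
The coefficient $c^2$ involves only the measured dilepton momentum. The relation
therefore survives the sum over flavors and helicities, and the integration over
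$M$ and the unseen rapidity, with any weights at all. It also holds when
$\gamma^*\to l^+l^-$ is included, since that only changes the constant in front
of Eq.~(\ref{tree}). Because $(1+\xi)c^2=\xi$, Eq.~(\ref{wrho}) gives
$\av w_{ZZ}=0$.

For the signal, $\A(\epsilon)\propto J\cdot\epsilon$. The three moduli
$|J\cdot\epsilon_i|$ are $\sqrt s\,(1/c,1,0)$. We thus recover the result of
ref.~\cite{gnbb},
\begin{equation}
\rho^S=\frac{{\rm diag}(1+\xi,\;\xi,\;0)}{1+2\xi},
\label{zh}
\end{equation}
and $\av w_{ZH}=[(1+\xi)^2-\xi^2]/(1+2\xi)=1$. This proves Eq.~(\ref{main}).

In terms of the usual angular coefficients $A_0=2\rho_{zz}$ and
$A_2=2(\rho_{yy}-\rho_{xx})$, Eq.~(\ref{zz}) is
\begin{equation}
A_2=\frac{q_T^2}{q_T^2+2Q^2}\,(2-A_0),
\end{equation}
while the signal obeys the same equation with the opposite sign. For recoil
against a massless gluon, Collins~\cite{collins} found
$A_0=A_2=q_T^2/m_T^2$, which is a special case. When the recoiling boson is
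massive, both the Collins formula and the Lam--Tung relation
$A_0=A_2$~\cite{lamtung} fail, but the combination above remains exact.

\bigskip\noindent{\it The rest of the density matrix}\medskip

We will also need bounds on $\rho_{zz}$. Take a real unit polarization
$\epsilon$ with $\epsilon\cdot q=0$, and put $a_j=\epsilon\cdot p_j$. Square
Eq.~(\ref{tree}) and sum over $\eta$ using $-g^{\alpha\beta}$. Up to a common
factor, the square of the first term and the interference are
\begin{align*}
&\left[sq_T^2+4(M^2-t)a_1^2-4ta_1a_2\right]/t^2,\\
&\left[2sQ^2-4(2M^2-t-u)a_1a_2-4(Q^2-u)a_1^2-4(Q^2-t)a_2^2\right]/tu .
\end{align*}
The square of the second term follows from $t\leftrightarrow u$ and
$a_1\leftrightarrow a_2$. The total is
\begin{equation}
W(\epsilon)=G-\frac{4Q^2(a_1^2+a_2^2)}{tu}
+4M^2\left(\frac{a_1}t-\frac{a_2}u\right)^2,
\label{tensor}
\end{equation}
where
\begin{equation}
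G=2K+sq_T^2\left(\frac1t-\frac1u\right)^2,\qquad
K=\frac{(Q^2-t)(Q^2-u)}{tu}=\frac{sm_T^2}{tu}.
\end{equation}
The values of $2m_T(a_1,a_2)$ are $(q_T/Q)(Q^2-t,\,Q^2-u)$ for $\epsilon_x$,
zero for $\epsilon_y$, and $(t-Q^2,\,Q^2-u)$ for $\epsilon_z$. Using
$[(Q^2-t)^2+(Q^2-u)^2]/tu=G+Q^2M^2(1/t-1/u)^2$, we find
\begin{equation}
W_{xx}=c^2G,\qquad W_{yy}=G,\qquad
W_{zz}=(1-c^2)G+4c^2\frac{M^2}{Q^2}K .
\end{equation}
This confirms Eq.~(\ref{zz}) by an independent route. As a further check,
\[
\tfrac12\tr W=\frac tu+\frac ut+\frac{2s(Q^2+M^2)}{tu}
-Q^2M^2\left(\frac1{t^2}+\frac1{u^2}\right)
\]
reproduces the known unpolarized result~\cite{brown}.

Now put $Q=M=m_Z$. Since $0<K\le G/2$, the ratio $W_{zz}/W_{yy}$ lies between
$1-c^2$ and $1+c^2$. Thus for any parton distributions
\begin{equation}
(\rho_{xx},\rho_{yy},\rho_{zz})=
\left(\frac{\xi(1-\lambda)}{1+2\xi},\,
\frac{(1+\xi)(1-\lambda)}{1+2\xi},\,\lambda\right),\qquad
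\frac{1-c^2}2\le\lambda\le\frac12 .
\label{range}
\end{equation}
None of these three entries exceeds $1/2$. The only off-diagonal element in
Eq.~(\ref{tensor}) is $W_{xz}$. It is odd under $t\leftrightarrow u$, and it
drops out when the rapidity is integrated at fixed $q_T$.

\section{Detecting the Higgs boson with the sum rule}

Consider a narrow bin of $q_T$, integrated over rapidity, with $S$ signal events
and $B$ events from $ZZ$ expected. In order to compare methods on an equal
footing we use leading-order distributions, on-shell $Z$ bosons, uniform lepton
efficiency, and no other background. As in ref.~\cite{mw}, the significance is
the expected excess divided by its standard deviation in the absence of signal.
We write
\begin{equation}
({\rm Significance})^2=I\,S^2/B ,
\end{equation}
so that $I=1$ for counting with a perfectly known background.

The sum of $w$ over events has mean $S$. In the absence of signal its Poisson
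variance is $BV$, with $V=\av{w^2}_{ZZ}$. Eqs.~(\ref{moments}), (\ref{wrho}) and
(\ref{range}) give
\begin{equation}
V=25\left\langle[(1+\xi)n_x^2-\xi n_y^2]^2\right\rangle-4
=\frac{17+20(2+\lambda)\,\xi(1+\xi)}7
\le\frac{25+9\kappa^2}{14\kappa^2}.
\end{equation}

Suppose we also have an independent estimate $\hat B$ of the background, with
variance $RB$. For a four-lepton sample $R$ is the ratio of yields introduced
above. For a prediction with relative error $\delta$ it is $R=\delta^2B$. If $N$
events are seen, $N-\hat B$ is a second estimate of $S$, with variance $(1+R)B$.
Its covariance with $\sum w$ is $B\av w_{ZZ}=0$. Combining the two estimates
with inverse-variance weights, we obtain
\begin{equation}
I=\frac1{1+R}+\frac1V\;\ge\;\frac1{1+R}+\frac{14\kappa^2}{25+9\kappa^2}.
\label{ours}
\end{equation}
The right side is guaranteed without knowing $\lambda$, by using the upper bound
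on $V$ in the combination. The second term is independent of $R$, and tends to
$7/17$ at large $q_T$. A counting search with fixed $\delta$ can never exceed a
significance of $S/(\delta B)$. The significance in Eq.~(\ref{ours}) keeps
growing as the square root of the luminosity, even if nothing is known about $B$.

\bigskip\noindent{\it Comparison with an arbitrary classifier}\medskip

A stronger competitor than counting is a classifier of the decay angles, such as
a likelihood ratio or a neural network, with its background measured in
four-lepton events. Let $h(n)=h(-n)$ be the weight it gives to an event. Any set
of cuts, or any linear combination of output bins, is of this form. Using both
bosons in each control event, the excess is
\begin{equation}
\sum_{l^+l^-+\mEt}h(n)\;-\;R\sum_{4l}\frac{h(n_1)+h(n_2)}2 .
\label{classifier}
\end{equation}
We now bound its sensitivity for all $h$ at once.

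Let $f_S$ and $f_B$ be the signal and background decay distributions. The
background $\rho$ is diagonal with entries at most $1/2$, so $f_B\ge3/16\pi$.
For a real symmetric traceless matrix $\sigma$ one has
$\int(n\sigma n)^2d\Omega=(8\pi/15)\tr\sigma^2$. Hence
\begin{equation}
\int\frac{d\Omega}{f_B}\left(\frac3{8\pi}\,n\sigma n\right)^2
\le\frac25\tr\sigma^2 .
\label{lemma}
\end{equation}
Write $h=\mu+g$, with $\mu$ constant and $\av g_B=0$. We apply
Eq.~(\ref{lemma}) twice.

First take $\sigma=\rho^S-\rho$. Then
$\tr\sigma^2=[\kappa^2(2-\lambda)^2+3\lambda^2]/2$, and
\[
\tfrac38(1+3\kappa^2)-\tr\sigma^2=
\tfrac12\left(\tfrac12-\lambda\right)
\left[(3+\kappa^2)\left(\lambda+\tfrac12\right)-4\kappa^2\right].
\]
This is non-negative, because $3+\kappa^2\ge4\kappa$ and, by Eq.~(\ref{range}),
$\lambda+1/2\ge(1+\kappa)/2\ge\kappa$. The Cauchy--Schwarz inequality applied to
$\av g_S=\int g\,(f_S-f_B)\,d\Omega$ then gives
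\begin{equation}
\av g_S^2\le\tfrac3{20}(1+3\kappa^2)\,\av{g^2}_B .
\label{shift}
\end{equation}

Second, we must allow for the spin correlation between the two bosons in a
control event. Define the real symmetric matrix
$D=(3/8\pi)\int g(n)(1-nn^T)\,d\Omega$. Then $\av{g(n_1)g(n_2)}$ is the
expectation value of $D\otimes D$ in the two-boson spin state. By
Cauchy--Schwarz its modulus is at most $\tr\rho D^2$. Take
$\sigma=(\rho D+D\rho)/2$, which is traceless because $\tr\rho D=\av g_B=0$. Its
entries are $\sigma_{ij}=(\rho_{ii}+\rho_{jj})D_{ij}/2$, so
$\tr\sigma^2\le\frac12\tr\rho D^2$. Therefore
\[
(\tr\rho D^2)^2=\left(\frac3{8\pi}\int g\;n\sigma n\,d\Omega\right)^2
\le\frac25\av{g^2}_B\tr\sigma^2\le\frac15\av{g^2}_B\tr\rho D^2 .
\]
It follows that $|\av{g(n_1)g(n_2)}|\le\av{g^2}_B/5$.

The variance of the excess (\ref{classifier}) is thus at least
$B[(1+R)\mu^2+(1+2R/5)\av{g^2}_B]$, and its mean is $S(\mu+\av g_S)$. Using
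Eq.~(\ref{shift}) and maximizing over $\mu$, we conclude that for every $h$
\begin{equation}
I_h\le\frac1{1+R}+\frac{3(1+3\kappa^2)}{20+8R}.
\label{theirs}
\end{equation}

The last term of Eq.~(\ref{ours}) is concave in $\kappa^2$, and that of
Eq.~(\ref{theirs}) is linear. For $R=5.94$ the former is the larger both at
$\kappa=1/3$ (0.0598 against 0.0592) and at $\kappa=1$ (0.412 against 0.178).
A larger $R$ only widens the gap. Hence the sum rule does better than every such
classifier for all $q_T\ge m_Z$. The reason is that the angular moment which
carries most of the discrimination no longer has to be measured in the small
control sample. The guaranteed gains are listed in Table~\ref{gain}.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline\hline
$q_T$ & $1/V$ & \multicolumn{2}{c}{Gain over counting}
& \multicolumn{2}{c}{Gain over any classifier}\\
{}[GeV] & & $R=5.94$ & $R=10$ & $R=5.94$ & $R=10$\\
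\hline
100 & 0.075 & 1.5 & 1.8 & 1.05 & 1.24\\
150 & 0.165 & 2.1 & 2.8 & 1.33 & 1.70\\
200 & 0.236 & 2.6 & 3.6 & 1.49 & 1.97\\
300 & 0.317 & 3.2 & 4.4 & 1.62 & 2.20\\
$\infty$ & 0.411 & 3.8 & 5.5 & 1.72 & 2.38\\
\hline\hline
\end{tabular}
\caption{Lower bounds on $1/V$, and on the factor by which the sum rule reduces
the luminosity needed for a given significance. All methods use the same
four-lepton control sample. The entries follow from Eqs.~(\ref{ours}) and
(\ref{theirs}), and hold for any collider energy and Higgs boson mass.}
\label{gain}
\end{table}

For orientation we can return to the Tevatron. Table 1 of ref.~\cite{mw} defines
eight $q_T$ bins, and for $m_H=130$ GeV the best single cut needs 37 fb$^{-1}$
to reach $3\sigma$. Adding $S^2/B$ over the bins, which is standard, lowers this
to 27 fb$^{-1}$. Including Eq.~(\ref{ours}) with $R=0$, evaluated at the lower
bin edges, gives 25 fb$^{-1}$. This last figure is only illustrative, since it
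treats the whole background as $ZZ$ with uniform acceptance. It shows that the
sum rule adds little at low $q_T$ with a known background. Its value is at high
$q_T$ with an uncertain background, which is the situation at the LHC.

\bigskip\noindent{\it Lepton acceptance}\medskip

Cuts on the leptons change the mean of $w$, but the cancellation can be restored
exactly. At fixed $q$, let $E(n)$ be a known, charge-symmetric efficiency that
is nonzero on a set of positive area. By Eqs.~(\ref{zz}) and (\ref{tensor}),
every possible $ZZ$ distribution is a linear combination of
\[
F_1=1-\frac{c^2n_x^2+n_y^2}{1+c^2},\qquad F_2=1-n_z^2,\qquad F_3=n_xn_z .
\]
Put $F_0=f_S$. For $q_T\neq0$ these four polynomials are linearly independent on
the sphere, and hence on any subset of positive area. For any continuous
positive even function $\tilde f$, the matrix
$\Gamma_{ab}=\int EF_aF_b/\tilde f\,d\Omega$ is then invertible. The weight
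\begin{equation}
w_E=\sum_b(\Gamma^{-1})_{0b}F_b/\tilde f
\qquad\hbox{satisfies}\qquad
\int E\,w_EF_a\,d\Omega=\delta_{a0}.
\end{equation}
Its sum over accepted events has mean zero for $ZZ$, and returns the
acceptance-corrected number of signal events. This is the usual construction of
optimal observables~\cite{optimal}. It works here because Eq.~(\ref{zz}) keeps
$F_0$ outside the span of the background. A natural choice of $\tilde f$ is an
estimate of $f_B$. A poor choice increases the variance but causes no bias.

\section{QCD corrections to the sum rule}

With a jet veto the cross-section factorizes, up to power corrections in the
veto scale~\cite{becher}. It is the squared hard amplitude at Born kinematics,
including virtual corrections, times factors that do not depend on the lepton
angles. All logarithms of the veto scale are in these factors. They only
reweight the Born configurations, so they cannot change Eq.~(\ref{zz}). At this
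accuracy the only ${\cal O}(\alpha_s)$ effect is the one-loop value of $\A(J)$.

The current remains conserved at one loop. Hence
$\av w=\xi\sum(|\A(e_x)|^2-|\A(e_y)|^2)/\tr W$, and the bracket equals
$\re[\A(J)\A(J^*)^*]/s$. At tree level $|\A(J^*)|^2=4s|\A(e_y)|^2$. Thus
\begin{equation}
\av w_{ZZ}=4\xi\rho_{yy}\,\overline{\re r},\qquad
r=\frac{\A^{\rm loop}(J)}{\A^{\rm tree}(J^*)},
\label{wr}
\end{equation}
where the bar is an average over helicities with weight $|\A^{\rm tree}(J^*)|^2$.
We evaluate the leading term for $q_T\gg m_Z$. There $\rho_{yy}\to1/2$. We may
also set $M=0$, since the invisible boson couples to a conserved current and its
polarization is summed.

One of its two helicities is represented by $\eta=J+2(J\cdot k/u)\,p_1$. This
obeys $\eta\cdot k=\eta\cdot p_1=\eta\cdot J=0$ and $\slashed\eta u_1=0$.
Eq.~(\ref{tree}) gives
\begin{equation}
\A^{\rm tree}(J^*)=-4\,(\eta\cdot p_2)(1-Q^2/t).
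\end{equation}
A loop diagram vanishes by Eq.~(\ref{fierz}) unless the gluon spans the vertex
carrying $J$. Of the two vertex corrections that remain, one contains
$\slashed\eta u_1=0$. In the other the corrected vertex acting on $u_1$ is
proportional to $(\slashed p_1-\slashed q)u_1$, so the diagram reduces to
$\bar v_2\slashed\eta u_1=0$.

This leaves the two boxes. They are finite, since their numerators vanish in the
soft and collinear regions. We may therefore use the four-dimensional rule that
contracting $\gamma^\rho\cdots\gamma_\rho$ around an odd string reverses it and
multiplies it by $-2$. With $k_t=p_1-q$ and $k_u=p_1-k$,
\begin{multline}
\A^{\rm loop}(J)=-8\,\frac{\alpha_sC_F}{4\pi}\int\frac{d^4\ell}{i\pi^2}\,
\frac{J\cdot\ell}{\ell^2(\ell+p_1)^2(\ell-p_2)^2}\\
\times\left[\frac{J\cdot(\ell+k_t)\;\eta\cdot(\ell-p_2)}{(\ell+k_t)^2}
+\frac{(J\cdot\ell)(\eta\cdot\ell)}{(\ell+k_u)^2}\right].
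\end{multline}
Introduce Feynman parameters $x_0,\dots,x_3$. Because $J^2=J\cdot\eta=0$, we can
simply replace $\ell$ by $-x_1p_1-x_2k_{t,u}+x_3p_2$ in the numerators. Using
$(J\cdot k_{t,u})^2=sq_T^2$, $\eta\cdot k_t=-\eta\cdot p_2$ and
$\eta\cdot k_u=0$, we obtain
\begin{equation}
r=\frac{\alpha_sC_F}{2\pi}\,\frac{sq_T^2}{1-Q^2/t}\,(Y_t+Y_u),
\end{equation}
\[
Y_t=\int\frac{d^3x\;x_2(1-x_2)(x_0+x_1)}{(x_1x_3s+x_0x_2t+x_1x_2Q^2)^2},\qquad
Y_u=\int\frac{d^3x\;x_1x_2^2}{(x_1x_3s+x_0x_2u+x_1x_2Q^2)^2}.
\]
In $Y_u$ we have exchanged the labels 1 and 3, and the usual $i0$ is understood.

Substitute $x_0=y(1-\alpha)$, $x_1=y\alpha$, $x_2=(1-y)\beta$ and
$x_3=(1-y)(1-\beta)$. The $y$ and $\alpha$ integrals are elementary. With
$P=(1-\beta)s+\beta Q^2$,
\[
Y_t=\frac1t\int_0^1\!d\beta\,\frac{1-\beta/2}{P},\qquad
\re Y_u=\frac12\int_0^1\!d\beta\,\beta^2
\left[\frac{\ln|P/\beta u|}{(P-\beta u)^2}-\frac1{P(P-\beta u)}\right].
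\]
Now let $Q^2\to0$ except in $L=\ln(s/Q^2)$, and write $\tau=-t/s$ and
$\bar\tau=1-\tau$. The two integrals needed for $Y_u$ are
\begin{align*}
\int_0^1\frac{\beta^2d\beta}{(1-\beta\tau)^2}\ln\frac{1-\beta}{\beta\bar\tau}
&=-\frac{\ln\bar\tau}{\tau^2}-\frac{\ln^2\bar\tau}{\tau^3},\\
\int_0^1\frac{s\,\beta^2d\beta}{P\,(1-\beta\tau)}
&=\frac1\tau+\frac L{\bar\tau}+\frac{\ln\bar\tau}{\tau^2\bar\tau},
\end{align*}
while $Y_t=(L+1)/2st$. Since $sq_T^2=tu$, they combine to give
\begin{equation}
\re r=-\frac{\alpha_sC_F}{4\pi}\,[L+\varphi(\bar\tau)],\qquad
\varphi(x)=2x+\frac{(1+x)\ln x}{1-x}+\frac{x\ln^2x}{(1-x)^2}.
\end{equation}
The apparent poles at $x=1$ cancel, leaving $\varphi(1)=1$.

This helicity has tree-level weight
$|\eta\cdot p_2|^2\propto1/u^2$. The other one follows from reversing the quark
line, which exchanges $t$ and $u$. Eq.~(\ref{wr}) therefore becomes
\begin{equation}
\av w_{ZZ}=-\frac{\alpha_sC_F}{2\pi}\,\frac{m_Z^2}{q_T^2}
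\left[\ln\frac s{m_Z^2}+
\frac{\tau^2\varphi(\bar\tau)+\bar\tau^2\varphi(\tau)}{\tau^2+\bar\tau^2}\right],
\label{loop}
\end{equation}
up to higher powers of $m_Z^2/q_T^2$. The correction is suppressed both by a
loop factor and by a power of $q_T$. At $90^\circ$ the bracket is
$\ln(q_T^2/m_Z^2)+1.27$. For $\alpha_s=0.1$ this leading term is $-0.013$,
$-0.007$ and $-0.003$ at $q_T=200$, 300 and 500 GeV. These numbers are the
apparent signal as a fraction of the $q\bar q\to ZZ$ yield, and they can be
subtracted. The corresponding uncertainty for the $Z\gamma$ method is 3--10\%.

Published results offer a rough check that includes hard real radiation. For
$q_T>200$ GeV and no jet veto, Table I of ref.~\cite{gn} gives
$(\rho_{zz},\,\rho_{yy}-\rho_{xx})=(0.4812,\,0.410)$ for $ZZ$ at leading order.
This means $\rho_{xx}/\rho_{yy}=0.117$, which is the value of $c^2$ at
$q_T=250$ GeV. At NLO the entries are $0.491(2)$ and $0.408(4)$. Keeping the same
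effective $c^2$, which ignores changes in the $q_T$ spectrum, these correspond
to $\av w=-0.004\pm0.003$.

\section{Conclusion}

The $q\bar q\to ZZ$ amplitude vanishes when the polarization of one boson is the
quark current itself. As a result, a simple function of the two lepton
transverse momenta averages to zero for the main background to invisible Higgs
boson decays, and to one for the signal. At leading order the dilepton search
can therefore be carried out with no prediction or measurement of the $ZZ$ rate,
spectrum or polarization fractions. When a four-lepton control sample is
available, the sum rule improves on it by at least the factors in
Table~\ref{gain}.

The limits of this result should be kept in mind. It cannot improve on a
likelihood fit that is given the true background exactly; what it removes is the
need to supply that background. Table~\ref{gain} assumes uniform efficiency, and
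the variances must be recomputed for a real detector. Flavor-symmetric
backgrounds such as $WW$ and $t\bar t$ can be subtracted using $e\mu$ events
with the same weight, but $WZ$ and $Z+$jets still need their own control
samples. We have not computed $\av w$ for $gg\to ZZ$, for electroweak
corrections, for singly-resonant diagrams, or for power corrections to the jet
veto. These will set the ultimate accuracy of the method. Whether it tightens
the present bound on $B(H\to{\rm inv})$ can only be decided by an experimental
analysis. The relation $\av w_{ZZ}\simeq0$ itself can be tested now in
four-lepton data.

\end{document}
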